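\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}\newcommand{\J}{\mathcal J}\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}\newcommand{\G}{\mathcal G}\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}\newcommand{\ZZ}{\mathcal Z}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Sym}{Sym}

\title[Canonically derived families of surfaces]{Optimal bounds for canonically derived families of surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

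\begin{document}
\maketitle

This paper determines how large the irregularity and the geometric genus of a threefold of general type can be when its bicanonical map, or a higher pluricanonical map, sends it onto a curve. The question was first studied systematically by M.~Chen \cite{C}.

We work over $\CC$. Let $X$ be a smooth projective 3-fold of general type, $\phi_m$ the map defined by $|mK_X|$, and $P_m=h^0(X,mK_X)$. The system $|mK_X|$ is \emph{composed of a pencil} if $\dim\phi_m(X)=1$. After blowing up $X$, the Stein factorization of $\phi_m$ then gives a fibration $f:X\to C$ in surfaces of general type, called the \emph{derived family}. Chen's results include the following.

\begin{main}[\cite{C}, Theorems 1, 2 and Corollary 3]
Suppose $|mK_X|$ is composed of a pencil and $m\ge2$. Then $g(C)\le1$.

(i) If $m\ge3$, then $q(X)\le1$ or $p_g(X)\le1$. One has $p_g(X)\le5,3,2,2$ for $m=3,4,5,6$ respectively, and $p_g(X)\le1$ for $m\ge7$.

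(ii) $q(X)\le2$ for $m\ge11$, and $q(X)=0$ for $m\ge143$.

(iii) If $m=2$, then $q(X)\le2$ or $p_g(X)\le2$.
\end{main}

Several of these bounds have since been improved. On an irregular 3-fold, $\phi_m$ is birational for $m\ge5$ \cite{CH2,CCJ,CCCJ}, so $q(X)=0$ in that range. It is birational for $m\ge4$ in Albanese dimension two \cite{JS}, and for $m\ge 3$ in Albanese dimension three \cite{JLT}. A generic finiteness theorem of K.~Wu (see \cite[\S1]{Z}) gives $p_g(X)\le3$ for $m\ge3$, and \cite[Theorem 1.2]{Z} gives $p_g(X)\le1$ for $m\ge5$. For $m=2$, Chen, Jiang and Yan \cite{CJY} proved $p_g(X)\le201$, answering a question of M.~Chen and D.-Q.~Zhang. We prove the following.

\begin{main}\label{T1}
Let $f:X\to C$ be the family derived from an $m$-canonical pencil of a smooth projective 3-fold $X$ of general type, with $m\ge3$. Then $C\cong\PP^1$, $q(X)=0$ and $p_g(X)\le1$.
\end{main}

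\begin{main}\label{T2}
Let $f:X\to C$ be the family derived from a bicanonical pencil of a smooth projective 3-fold $X$ of general type. Then $C\cong\PP^1$, $q(X)\le1$ and $p_g(X)\le2$.
\end{main}

\begin{maincor}\label{C3}
Let $X$ be a smooth projective 3-fold of general type.

(i) If $p_g(X)\ge3$ or $q(X)\ge2$, then $\dim\phi_2(X)\ge2$.

(ii) If $p_g(X)\ge2$ or $q(X)\ge1$, then $\dim\phi_m(X)\ge2$ for all $m\ge3$.
\end{maincor}

None of these bounds can be improved. In the final section we construct bicanonical pencils with $p_g=2$ and with $q=1$, and recall a tricanonical pencil with $p_g=1$. In particular, both numerical assertions of Theorem \ref{T1} fail for $m=2$. We do not decide whether $p_g=2$ and $q=1$ can occur together, or for which $m\ge4$ the value $p_g=1$ occurs.

Restriction to a fiber by vanishing theorems is the method of \cite{C}, and its combination with log canonical thresholds comes from \cite{CJY}. Our additional input for $p_g$ is that Riemann--Roch forces $f$ to have many non-reduced fibers, each of which makes the canonical divisor more positive. We measure this gain by Xiao's method \cite{X}. For $q$ we use slopes of direct images on elliptic curves, in the spirit of \cite{CH2,CCCJ,J}. One case requires differentiating pluricanonical sections along a holomorphic 2-form, an operation also used in \cite{Y}.

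\section{Preliminaries}

\subsection{Convention}
Throughout, $X$ is a smooth projective 3-fold of general type and $K=K_X$. We may replace $X$ by any smooth birational model. A fibration has connected fibers. A closed subset is \emph{vertical} if it does not dominate the base. Pull-backs of elements of $\Pic^0$ are not indicated.

For a surface $S$ of general type with minimal model $S_0$, put $v(S)=K_{S_0}^2$. We use the following classical facts \cite{BHPV,Ci,Ca,H}.
\begin{itemize}
\item $\chi(\OO_S)\ge1$ and $P_j(S)=\binom j2v+\chi(\OO_S)$ for $j\ge2$. Moreover $v\ge2p_g-4$, and $v\ge2\chi(\OO_S)$ if $q(S)>0$.
\item $|2K_{S_0}|$ is base point free if $p_g(S)>0$.
\item For $(v,p_g)=(1,1)$, $(1,2)$, $(2,3)$, the canonical model is respectively a complete intersection $S_{6,6}\subset\PP(1,2,2,3,3)$, $S_{10}\subset\PP(1,1,2,5)$, $S_8\subset\PP(1,1,1,4)$.
\end{itemize}

\subsection{Vanishing theorems}
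For multiplier ideals we refer to \cite[Chapters 9 and 11]{L}. The letter $\Delta$ always denotes an effective $\QQ$-divisor.

\begin{thm}[Nadel]\label{nadel}
Let $L$ be a divisor on a smooth projective variety $W$ with $L-\Delta$ nef and big. Then $\OO(K_W+L)\otimes\J(\Delta)$ has no higher cohomology, and no higher direct images under any morphism.
\end{thm}

If $F$ is a smooth divisor not in the support of $\Delta$, then $\J(\Delta|_F)\subset\J(\Delta)\cdot\OO_F$, with equality for a general fiber of a morphism to a curve. For $L$ big, the asymptotic ideal $\J(\|L\|)$ contains $\J(\Delta)$ whenever $L-\Delta$ is nef, and it equals $\J(\Delta)$ for some $\Delta$ with $L-\Delta$ ample.

\begin{thm}[{Kawamata \cite[Theorem A]{Ka}}]\label{ext}
If $F$ is a general fiber of a fibration $X\to\PP^1$, then $H^0(X,l(K+F))\to H^0(F,lK_F)$ is surjective for $l\ge2$.
\end{thm}

\subsection{Semi-positivity}
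The \emph{slopes} of a vector bundle on a curve are the numbers $\mu=\deg/\rk$ of its Harder--Narasimhan factors.

\begin{fact}[{see \cite[Theorem 1.1]{F}}]\label{sp}
If $(W,\Delta)$ is a projective log canonical pair, $h:W\to B$ is a fibration over a smooth curve, and $l(K_W+\Delta)$ is Cartier with $l>0$, then $h_*\OO(l(K_{W/B}+\Delta))$ is nef.
\end{fact}

\begin{fact}[{see \cite{A} and \cite[\S6.4]{L}}]\label{ell}
Let $\E\neq0$ be a vector bundle on an elliptic curve $E$.

(1) $\E$ is a direct sum of semistable bundles. Tensor products and symmetric powers preserve semistability.

(2) $\E$ is ample if and only if its slopes are positive, if and only if $H^1(\E\otimes P)=0$ for all $P\in\Pic^0(E)$. In that case $h^0(\E)=\deg\E$, every proper subsheaf has smaller degree, and $\E$ is generated by images of line bundles of degree $0$. An ample bundle of degree $1$ is stable.

(3) Let $h:W\to E$ be a surjective projective morphism with fiber $S$, and let $\E\subset h_*\OO(N)$. Then $N-tS$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor for rational $t<\mu(\E)$. If $\E$ is semistable and generates $\OO(N)$ at some point of an irreducible curve $\gamma$, then $(N-\mu(\E)S)\cdot\gamma\ge0$.

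(4) Let $\E$ be stable of degree $1$. If $\rk\E=2$, then $\Sym^2\E$ is the sum of the twists of $\det\E$ by the three line bundles of order $2$. If $\rk\E=3$, then $[3]^*\E\cong\mathcal L^{\oplus3}$ for a line bundle $\mathcal L$, where $[3]$ is multiplication by $3$.
\end{fact}

Let $a:X\to A$ be the Albanese map and $V^0=\{P\in\Pic^0(X):h^0(K+P)>0\}$.

\begin{fact}\label{gv}
Suppose $q(X)>0$.

(1) (See \cite{CH2}.) For $j\ge2$ and $P\in\Pic^0(X)$ one has $h^0(jK+P)=P_j>0$. If $h$ is a fibration of $X$ over an elliptic curve, then $h_*\OO(jK+P)$ is ample.

(2) (\cite[Theorem 1]{CH1}, \cite[Theorem 1.1]{JS}.) If $\dim a(X)\ge2$, then $V^0$ is infinite.

(3) (Chen--Jiang decomposition, \cite[Theorem A]{PPS}.) The sheaf $a_*\omega_X$ is a direct sum of sheaves $Q^{-1}\otimes p^*\F$. Here $Q$ is torsion, $p:A\to B$ is a quotient with connected kernel, and $\F\neq0$ is M-regular on $B$. In particular, $V^0$ is the union of the corresponding sets $Q+\Pic^0(B)$.
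\end{fact}

\subsection{Basic formulae}
A terminal projective 3-fold $Y$ has a basket of coprime pairs $(b,r)$ with $0<b<r$, to which each non-Gorenstein point contributes at least one pair. Reid's formula \cite{R} is
\begin{equation}\label{RR}
\chi(jK_Y)=\frac{j(j-1)(2j-1)}{12}K_Y^3-(2j-1)\chi(\OO_Y)+\sum_{(b,r)}\sum_{i=1}^{j-1}\frac{\overline{ib}\,(r-\overline{ib})}{2r},
\end{equation}
where the bar denotes the residue modulo $r$. For $j=2$, each pair contributes at least $\frac14$. If $Y$ is minimal of general type and $j\ge2$, the left side is $P_j$.

For a fibration $h:X\to B$ over a curve with general fiber $S$, the sheaves $R^ih_*\omega_X$ are locally free \cite{Ko}. So if $B$ is elliptic and $q(S)=0$, then $R^1h_*\omega_X=0$ and
\begin{equation}\label{chi}
\chi(\OO_X)=-\deg h_*\omega_X .
\end{equation}

\section{Lemmas}

\begin{lem}\label{slope}
Let $h:W\to E$ be a surjective morphism from a smooth projective variety to an elliptic curve, with general fiber $S$. Let $L$ be a divisor and $t\in\QQ$, with $L-\Delta-tS$ nef and big. Then all slopes of $h_*(\OO(K_W+L)\otimes\J(\Delta))$ exceed $t$. The general fiber of this bundle is $H^0(S,\OO(K_S+L)\otimes\J(\Delta|_S))$.
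\end{lem}
\begin{proof}
After an \'etale base change $t$ is an integer, and after a twist $t=0$. Apply Theorem \ref{nadel} to $L+P$ for all $P\in\Pic^0(E)$.
\end{proof}

\begin{lem}\label{base}
Let $m\ge2$.

(1) If $X$ maps onto a curve of genus $\ge2$, then $P_m\ge6$ and $\dim\phi_m(X)\ge2$.

(2) Otherwise, whenever $|mK+P|$ with $P\in\Pic^0(X)$ is composed of a pencil, that pencil is rational.

In particular, $C\cong\PP^1$ for every derived family with $m\ge 2$.
\end{lem}
\begin{proof}
(1) Let $h:X\to B$ be a fibration with $b=g(B)\ge2$ and general fiber $S$. By Fact \ref{sp}, the slopes of $\E=h_*\OO(mK)$ are at least $4b-4\ge2b$. Also $\rk\E\ge2$. So $h^0(\E)\ge6$, $h^0(mK-S)>0$, and $\E$ is globally generated. Thus $\phi_m(S)$ has positive dimension and lies in a hyperplane.

(2) Suppose the pencil gives a fibration $h$ over an elliptic curve. The ample bundle $h_*\OO(mK+P)$ has rank $\ge2$, and all its sections lie in a line subbundle. That subbundle has the same degree as the whole bundle, contrary to Fact \ref{ell}(2).
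\end{proof}

\begin{lem}\label{fin}
Suppose $h^0(N)\le1$, or $|N|$ is composed of a rational pencil. Then the effective divisors $D$ with $h^0(N-D)>0$ fall into finitely many linear equivalence classes.
\end{lem}
\begin{proof}
Resolve the pencil. Such a $D$ is the sum of a subdivisor of the fixed part and boundedly many components of fibers. Components of fibers over $\PP^1$ represent only finitely many classes.
\end{proof}

When $|mK|$ is composed of a pencil and $m\ge2$, we denote by $F$ a general fiber of $f:X\to\PP^1$ and write
\[
|mK|=|kF|+Z,\qquad k=P_m-1,\qquad L=(m-1)K-F .
\]
If $L$ is big, we put $\J=\J(\|L\|)$ and $\J_F=\J\cdot\OO_F$.

\begin{lem}\label{res}
(1) If $L$ is big, then $h^0(F,\OO(mK_F)\otimes\J_F)\le1$.

(2) Suppose $L$ is big and $L-\lambda(K+F)-\Delta_2$ is nef, where $\lambda\in\QQ_{\ge0}$ and $\Delta_2$ does not contain $F$. Then $\J_F\supset\J(\lambda\Delta_1+\Delta_2|_F)$ for every $\Delta_1\sim_\QQ K_F$ on $F$.

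(3) If $(m-1)k>m$, then $L$ is big and equality holds in (1). Moreover, for each $P\in\Pic^0(X)$ we have $|mK+P|=|kF|+Z_P$, where $Z_P$ is the unique member of $|Z+P|$, and all sections of $mK+P$ vanish along $\J$.
\end{lem}
\begin{proof}
(1) By Theorem \ref{nadel}, the sheaves $\OO(mK-F+P)\otimes\J$ and $\OO(mK+P)\otimes\J$ have no higher cohomology. So the sections in question extend to $X$. But $H^0(X,mK)$ has one-dimensional image on $F$.

(2) By Theorem \ref{ext}, $\Delta_1$ is the restriction of some $\tilde\Delta_1\sim_\QQ K+F$. Restrict the inclusion $\J\supset\J(\lambda\tilde\Delta_1+\Delta_2)$ to $F$.

(3) The divisor $kL\sim((m-1)k-m)K+Z$ is big. Since $L-\frac{m-1}mZ$ is nef, $\J\supset\OO(-Z)$. Hence the two sheaves in the proof of (1) have $h^0=k$ and $h^0=k+1$ for $P=0$. By vanishing, the same holds for all $P$. Therefore $f_*(\OO(mK+P)\otimes\J)$ is the sum of $\OO(k)$ and negative line bundles. We conclude because $h^0(mK+P)=k+1$.
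\end{proof}

Let $S$ have $(v,p_g)=(1,1)$. In coordinates $x,y_1,y_2,z_1,z_2$ of weights $1,2,2,3,3$, the equations of its canonical model $\bar S$ can be put in the form
\begin{equation}\label{cat}
\begin{aligned}
z_1^2+xz_2\,l_1(x^2,y_1,y_2)+f_1(x^2,y_1,y_2)&=0,\\
z_2^2+xz_1\,l_2(x^2,y_1,y_2)+f_2(x^2,y_1,y_2)&=0,
\end{aligned}
\end{equation}
with $l_i$ linear and $f_i$ cubic \cite{Ca}. Since $K_{\bar S}$ is Cartier, $x,z_1,z_2$ have no common zero on $\bar S$. So the cubics $f_i(0,y_1,y_2)$ are nonzero and coprime.

\begin{lem}\label{11}
Let $S$ be minimal with $(v,p_g)=(1,1)$, and let $D\in|K_S|$. Then $(S,cD)$ is klt for $0\le c<\frac13$.
\end{lem}
\begin{proof}
Let $p$ be a point of $\bar D=\{x=0\}\subset\bar S$. If $z_1z_2\ne0$ at $p$, then $\bar S$ and $\bar D$ are smooth there. Otherwise we may assume that $y_1=z_1=0$, $y_2=1$ and $z_2\ne0$ at $p$. Put $y=y_1$ and $z=z_1$. The second equation expresses $z_2$ as a unit $u(x,y,z)$, so near $p$ the surface is
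\[
z^2+xu\,(b_0+b_1y+b_2x^2)+\varphi(x^2,y)=0,\qquad\deg\varphi\le3,\quad\varphi(0,y)\not\equiv0 .
\]
Thus $\bar D$ has at worst a node or an ordinary cusp at $p$. This suffices if $\bar S$ is smooth at $p$.

Suppose $p$ is a Du Val point of type $E$. Then the 2-jet of the equation is $z^2$, so $b_0=b_1=0$. The cubic terms are $u(0)b_2x^3+\beta x^2y+\gamma y^3$ with $\gamma\ne0$. They must form a cube, so $b_2=\beta=0$. The monomial $x^4$ must occur, since otherwise $\varphi$ is homogeneous of degree $3$ and $p$ is not Du Val. Hence $p$ is of type $E_6$.

At any singular point $p$ of $\bar S$, write locally $D=\tilde D+G$, with $\tilde D$ the strict transform and $G$ exceptional. By adjunction, passing from $\bar D$ to $\tilde D$ lowers the $\delta$-invariant by $-G^2/2$. So $G^2=-2$, $\tilde D$ is smooth, and $\tilde D\cdot G=2$. Since $-G$ is relatively nef, $G$ is the fundamental cycle. Its coefficients are at most $3$, as $E_7$ and $E_8$ are excluded. Thus $D$ has multiplicity $\le3$ at points of $\tilde D$, and elsewhere it has normal crossings with coefficients $\le3$.
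\end{proof}

\begin{lem}\label{12}
Let $S$ be minimal with $(v,p_g)=(1,2)$ and canonical model $z^2=f_{10}(x_1,x_2,y)$. Let $R\in|5K_S|$ be the divisor of $z$. Then $H^0(S,\OO(3K_S)\otimes\J(\frac14R))\ne0$.
\end{lem}
\begin{proof}
The branch curve $B$ in $W=\PP(1,1,2)$ misses the vertex and has simple singularities. The sum of their Milnor numbers is the number of $(-2)$-curves on $S$, so it is at most $h^{1,1}(S)-1=28$. The pull-back of $K_W+\frac58B$ is $K_S+\frac14R$. Hence it suffices to find a nonzero section of $\OO_W(3)\otimes\J(\frac58B)$.

Write a singularity of $B$ in quasi-homogeneous normal form, of degree $1$ for weights $w_1,w_2$. The colength of $\J(\frac58B)$ there is the number of pairs $i,j\ge1$ with $iw_1+jw_2\le\frac58$. This is $\lfloor\frac{n+1}8\rfloor$ for $A_n$, $\lfloor\frac{n+3}8\rfloor$ for $D_n$, and $1$ for $E_n$. In every case it is at most $n/5$. So the total colength is at most $5$, whereas $h^0(\OO_W(3))=6$.
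\end{proof}

\begin{lem}\label{form}
Let $a:X\to E$ be a fibration over an elliptic curve whose general fiber $S$ has $q(S)=0$. Put $\G_j=a_*\OO(jK)$ and suppose $\deg\G_1=0$. Let $Q\in\Pic^0(E)$ be such that $H^0(K+Q)=\CC x$ with $x\neq 0$, and assume that $x:\G_2\to\G_3\otimes Q$ has a left inverse. If $K-tS$ is numerically equivalent to an effective $\QQ$-divisor, then $2t\le\mu(\G_2)$.
\end{lem}
\begin{proof}
Give $Q$ its unitary flat structure. By Hodge symmetry and Serre duality,
\[
h^0(\Omega^2_X\otimes Q)=h^1(K+Q)=h^1(\G_1\otimes Q)=1 .
\]
Let $\eta$ be a nonzero $Q$-valued holomorphic 2-form. Since $q(S)=0$, we have $\eta|_S\ne0$. So we may take $x=\eta\wedge dw$, where $dw$ is a 1-form on $E$. As $\int_S\eta\wedge\bar\eta>0$, the class $\eta\cup[S]$ spans $H^1(K+Q)$. Write $\eta\cup c_1(2K)=\gamma\,\eta\cup[S]$. The form $\eta\wedge\bar\eta$ has nonnegative integral on effective divisors, so $\gamma$ is real and $\gamma\ge2t$. We show $\gamma=\mu(\G_2)$.

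Let $\nabla$ be a Chern connection on $\OO(2K)$, with curvature $\Theta$. Let $\Theta_0$ be the curvature of a line bundle of degree $1$ on $E$. Then $\eta\wedge(\Theta-\gamma\Theta_0)=\bar\partial u$ for a smooth $Q$-valued $(3,0)$-form $u$. On a small open set $U\subset E$ write $\Theta_0=\bar\partial\vartheta_U$. For a holomorphic section $s$ of $2K$ on $a^{-1}(U)$, put
\[
\delta_Us=\eta\wedge\nabla s-(u+\gamma\,\eta\wedge\vartheta_U)\,s .
\]
This is a holomorphic section of $3K+Q$, and $\delta_U(\varphi s)=\varphi\,\delta_Us+\frac{d\varphi}{dw}xs$ for $\varphi\in\OO(U)$. Composing $\delta_U$ with the left inverse and multiplying by $dw$ gives a holomorphic connection $\nabla_U$ on $\G_2|_U$. The connections $\nabla_U+\gamma\vartheta_U$ agree on overlaps, and their curvature is $\gamma\Theta_0\cdot\mathrm{id}$. Hence $\deg\G_2=\gamma\rk\G_2$.
\end{proof}

\section{Proof of the main theorems}

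We treat the geometric genus first. If $|mK|$ is composed of a pencil and $p_g(X)\ge2$, then $|K|$ is composed of the same pencil, and we write
\[
|K|=|dF|+D,\qquad d=p_g(X)-1 .
\]

\begin{prop}\label{h2}
Suppose $|mK|$ is composed of a pencil and $(m-1)d\ge2$. Then $p_g(F)=1$ and $h^2(\OO_X)=0$. In particular, $\chi(\OO_X)\le-d$.
\end{prop}
\begin{proof}
The divisor $2L=(m-1)K+((m-1)K-2F)$ is big. Since $L-(m-1)D$ is nef, $\J\supset\OO(-(m-1)D)$. Thus $\omega_F\subset\OO(mK_F)\otimes\J_F$, and $p_g(F)=1$ by Lemma \ref{res}(1), as in \cite[Proposition 3.1]{C}. It follows that $f_*\omega_X=\OO(d)$ and, by duality, $R^2f_*\OO_X=\OO(-d-2)$. So $H^2(\OO_X)\to H^2(\OO_F)$ is zero.

Suppose $X$ has a holomorphic 2-form $\eta\ne0$. By conjugation, $\eta|_F=0$. So $\eta=dt\wedge\theta$ along $F$, where $t$ is a coordinate on $\PP^1$ and $\theta$ is a nonzero holomorphic 1-form on $F$. Hence $q(F)=1$. Let $\alpha$ be the Albanese fibration of $F$, and $\Gamma$ its general fiber, of genus $g\ge2$. The bundle $\E=\alpha_*(\OO(mK_F)\otimes\J_F)$ is ample by Lemma \ref{slope}, and has degree $1$ by Lemma \ref{res}(1). It contains $\alpha_*\omega_F$, which has degree $\chi(\OO_F)=1$. So the two coincide, and $\rk\E=g$.

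We may assume that $X$ has a morphism $\pi$ to its canonical model. If a prime divisor $\Sigma$ has $\Sigma\cdot\Gamma>0$, then $\eta|_\Sigma\ne0$. So $\Sigma$ is not uniruled, and hence is not $\pi$-exceptional. By ampleness on the canonical model, there are $\epsilon>0$ and an effective $N\equiv K-\epsilon F$ containing no non-exceptional component of $D$. For $c<\frac12$ close to $\frac12$, the divisor
\[
L-(m-1)\bigl(cD+(1-c)N\bigr)\equiv\bigl((m-1)(cd+(1-c)\epsilon)-1\bigr)F
\]
is nef. The divisorial part $T$ of $\J$ is supported on $D$, so this gives
\[
T\cdot\Gamma\le(m-1)c\,D\cdot\Gamma<(m-1)(g-1).
\]
Then $\rk\E=h^0(\Gamma,mK_\Gamma-T)>m(g-1)\ge g$, a contradiction.
\end{proof}

\begin{thm}\label{pg3}
If $|mK|$ is composed of a pencil and $m\ge3$, then $p_g(X)\le1$.
\end{thm}
\begin{proof}
Suppose $p_g(X)\ge2$. Then $|3K|$ is composed of a pencil too, so we may take $m=3$. Proposition \ref{h2} and \eqref{RR} give $P_2\ge4$ and $P_3\ge P_2+3$. Hence $k\ge6$, and $L-(K+F)-\frac13Z\equiv(\frac k3-2)F$ is nef. Note that $Z|_F=3D|_F$. For any $G\in|2K_F|$, Lemma \ref{res}(2) with $\Delta_1=\frac12G$ gives $\J_F\supset\OO(-G-D|_F)$. Therefore $h^0(\OO(3K_F)\otimes\J_F)\ge P_2(F)\ge2$, contrary to Lemma \ref{res}(1).
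\end{proof}

\begin{thm}\label{pg2}
If $|2K|$ is composed of a pencil, then $p_g(X)\le2$.
\end{thm}
\begin{proof}
Suppose $d\ge2$. Let $f:Y\to\PP^1$ be a relative minimal model of $X$, with $\QQ$-factorial terminal singularities, and let $Y_c$ be the relative canonical model. In this proof $K,F,D,Z$ denote divisors on $Y$. Now $F$ is a smooth minimal surface, and $p_g(F)=1$ by Proposition \ref{h2}. Put
\[
v=K_F^2,\qquad e=h^1(\PP^1,f_*\OO(2K)),\qquad\tau=\sup\{t:K-tF\text{ is nef}\}.
\]
Since $K$ is $f$-nef, $\tau\ge t$ whenever $K-tF$ has vertical stable base locus. So $\tau\ge-1$ by Theorem \ref{ext}. If $e=0$, then $|2K+F|$ restricts onto the free system $|2K_F|$, and $\tau\ge-\frac12$.

The map $H^0(Y,2K)\to H^0(F,2K_F)$ is not surjective. Theorem \ref{nadel}, applied on a resolution of the isolated singularities of $Y$, therefore shows:
\begin{equation}\label{star}
\text{if $K-F-\Delta$ is nef and big, then $(F,\Delta|_F)$ is not klt for general $F$.}
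\end{equation}
In particular $\tau\le1$, as $K-F$ is big.

\medskip
\emph{Step 1. Non-reduced fibers.}
Put $n=k-2d$. Then $2D=Z+F_1+\dots+F_n$ for some fibers $F_i$. Since $h^0(K-(d+1)F)=0$, neither $D$ nor its image on $Y_c$ contains a whole fiber. Hence the $F_i$ are distinct, and each has a multiple component not contracted in $Y_c$. Also $D\ge\sum(F_i)_{\rm red}$.

Let $n_1$ be the number of $F_i$ containing a non-Gorenstein point, and $n_2=n-n_1$. By relative vanishing, $\chi(2K)=P_2-e=2d+n+1-e$. So \eqref{RR} and Proposition \ref{h2} give
\begin{equation}\label{n}
n-d+1\ge e+\tfrac12K^3+\tfrac14n_1 .
\end{equation}
The same formula on a minimal model of $X$ gives $P_2>3d$, that is, $n\ge d\ge2$.

\medskip
\emph{Step 2. The positivity they produce.}
Let $R=\sum(F_i-(F_i)_{\rm red})$, and write $D=D_h+D_v$ for the horizontal and vertical parts. Let $c\ge0$ be rational with $(F,cD|_F)$ klt, and put $M_c=K+2F-R+cD_h$.

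\smallskip
\noindent\textbf{Claim.} For every rational $\epsilon>0$, the stable base locus of $M_c+\epsilon F$ is vertical.
\smallskip

Take a finite cover $B\to\PP^1$ such that the normalized base change $\pi:Y'\to Y$ has reduced fibers over $B$. The ramification formula gives
\[
K_{Y'/B}=\pi^*\Bigl(K_{Y/\PP^1}-\sum_{p\in\PP^1}\bigl(f^*p-(f^*p)_{\rm red}\bigr)\Bigr)\le\pi^*(K+2F-R).
\]
On a log resolution $h:W\to B$, let $\Delta$ be the strict transform of $c\pi^*D_h$ plus the reduced horizontal exceptional divisor. For sufficiently divisible $l$, the bundle $h_*\OO(l(K_{W/B}+\Delta))$ is nef by Fact \ref{sp}, and it embeds in the direct image of $\OO(l\pi^*M_c)$. Its general fiber is $H^0(F,l(1+c)K_F)$, which has no base points. Taking high symmetric powers shows that $\pi^*(M_c+\epsilon F)$ has vertical stable base locus. Pushing divisors forward by $\pi$ proves the Claim.

The divisors $D'=R+D-\sum F_i$ and $V=R+cD_v-c\sum F_i$ are effective, and
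\begin{align}
2K-(d+n-2)F&\sim M_0+D',\label{half}\\
(1+c)K-(c(d+n)-2)F&\sim_\QQ M_c+V.\notag
\end{align}
As $V$ is vertical, the second relation gives
\begin{equation}\label{tau}
\tau\ge\frac{c(d+n)-2}{1+c}.
\end{equation}

\medskip
\emph{Step 3. A lower bound for $K^3$.}
Put $t_1=\frac12(d+n-2)$ and $t_2=d+\frac n2$. Choose rational numbers $t_0\le\tau$ and $t$ with $t_0<t<t_1$. On a suitable resolution, let $N_0$ be the pull-back of $K-t_0F$, and let $lN_1$ be the free part of $|l(K-tF)|$, for $l$ sufficiently divisible. Both $N_0$ and $N_1$ are nef. The classes
\[
N_0-N_1-(t-t_0)F,\qquad N_1-(t_2-t)F,\qquad N_1|_F-\tfrac12N_0|_F
\]
are pseudo-effective. For the first this holds by construction, and for the second because $K-t_2F\sim_\QQ\frac12Z$. For the third, \eqref{half} and the Claim show that the horizontal fixed part is at most the pull-back of $\frac l2D'$. Hence
\[
N_0^3-N_1^3\ge(t-t_0)(N_0^2+N_0N_1+N_1^2)F\ge\tfrac74(t-t_0)v,\qquad N_1^3\ge\tfrac14(t_2-t)v .
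\]
We have $K^3=N_0^3+3t_0v$. Letting $t\to t_1$ and using \eqref{n}, we obtain
\begin{equation}\label{key}
n-d+1\ge e+\frac{n_1}4+\frac v2\Bigl(\frac54t_0+d+\frac78n-\frac32\Bigr).
\end{equation}

\medskip
\emph{Step 4. Conclusion.}
If $v\ge3$, take $t_0=-1$. Then \eqref{key} gives $n-1\ge\frac{21}{16}n-\frac98$, which is false for $n\ge2$.

For the other cases, suppose $K$ is Cartier along $F_i=\sum m_jA_j$. Then $v=\sum m_jK^2A_j$, where the $K^2A_j$ are nonnegative integers, positive exactly for the components not contracted in $Y_c$. By Step 1 this is impossible if $v=1$. If $v=2$, it forces the fiber of $Y_c$ to be twice a prime divisor.

Let $v=2$. Take $t_0=-\frac12$ if $e=0$, and $t_0=-1$ otherwise. In both cases $e+\frac54t_0\ge-\frac58$. So \eqref{key} gives $n-1\ge\frac78n-\frac18+\frac14n_1$, whence $n_2\ge7$. On $Y_c$, the image of $R$ contains half of each of these $n_2$ fibers. Since $K$ is the pull-back of $K_{Y_c}$, the Claim for $c=0$ gives $\tau\ge\frac12n_2-2>1$, a contradiction.

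Let $v=1$, so that $n_1=n$. By Lemma \ref{11} we may let $c\to\frac13$ in \eqref{tau}, and take $t_0=\frac14(d+n-6)$. Then \eqref{key} gives $5n\ge53d-86\ge20$. Hence $d+n\ge6$ and $\tau\ge0$, so $K$ is nef and big. By \eqref{half},
\[
K-F\equiv\tfrac25K+\tfrac3{10}(M_0+\epsilon F)+\tfrac3{10}D',\qquad\epsilon=d+n-\tfrac{16}3>0 .
\]
By the Claim, there is an effective $G\sim_\QQ M_0+\epsilon F$ whose restriction to $F$ is a small multiple of a general member of a free system. Put $\Delta=\frac3{10}(G+D')$. Then $(F,\Delta|_F)$ is klt by Lemma \ref{11}, contrary to \eqref{star}.
\end{proof}

We turn to the irregularity, starting with two lower bounds for plurigenera.

\begin{prop}\label{P2}
If $q(X)\ge2$, then $P_2\ge4$.
\end{prop}
\begin{proof}
By Lemma \ref{base} we may assume that $X$ maps onto no curve of genus $\ge2$. Then $\dim a(X)\ge2$. By Fact \ref{gv}, $a_*\omega_X=(Q^{-1}\otimes p^*\F)\oplus\mathcal C$, where $p:A\to B$ and $\dim B\ge1$.

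Suppose $\dim B\ge2$ and $P_2\le3$. Consider the pairs $(D_1,D_2)$ with $D_1\in|K+Q+P|$, $D_2\in|K+Q-P|$ and $P\in\Pic^0(B)$. Some irreducible family of such pairs dominates $\Pic^0(B)$. It maps to $|2K+2Q|$ with finite fibers, hence dominantly. By Lemmas \ref{base}(2) and \ref{fin}, this system is not composed of a pencil, so its general moving part is irreducible. For a general pair, $D_1$ or $D_2$ therefore lies in the fixed part. This leaves finitely many $P$, a contradiction.

Suppose $\dim B=1$. Then $h=p\circ a$ is a fibration; let $S$ be its general fiber. The bundle $\U=h_*\OO(K+Q)$ is nef, since $Q$ is torsion, and $\F$ is an ample direct summand. For general $P\in\Pic^0(X)$ we have $p_*(p^*\F\otimes P)=0$, whereas $h^0(S,K_S+P)\ge\chi(\OO_S)>0$ because $P|_S$ is nontrivial. So $p_*(\mathcal C\otimes P)$ has positive rank for general $P$, and by semicontinuity for all $P$. Hence $\rk\U>\rk\F$.

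Replace $\F$ by a semistable summand, of rank $r$. The bundle $\E=h_*\OO(2K+2Q)$ is ample of degree $P_2$. Multiplying sections on $S$ shows that $\rk\E\ge2\rk\U-1$. If $r=1$, then $\F\otimes\U$ is a proper subsheaf of $\E$ of degree $\ge3$. If $r\ge2$, the image of $\Sym^2\F$ in $\E$ has rank $\ge2r-1$ and slope $\ge2/r$. Its degree exceeds $3$ when $r\ge3$. When $r=2$ it has rank $3$, so it is a proper subsheaf of degree $\ge3$. In each case $\deg\E\ge4$.
\end{proof}

\begin{prop}\label{P3}
If $q(X)=1$ and $V^0$ is finite, then $P_3\ge3$.
\end{prop}
\begin{proof}
Let $X_0$ be a minimal model. Take for $X$ a resolution that is an isomorphism over the smooth locus, and let $H$ be the pull-back of $K_{X_0}$. The general fiber $S$ of the Albanese map $a:X\to E$ is minimal, and $K-H$ is effective and vertical. Put $v=K_S^2$, $\chi=\chi(\OO_S)$ and $\G_j=a_*\OO(jK)$. For $j\ge2$, $\G_j$ is ample of degree $P_j$. Since $V^0$ is finite, $\G_1$ is a sum of line bundles of degree $0$.

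If $q(S)=0$, then $\chi(\OO_X)=0$ by \eqref{chi}, and \eqref{RR} gives
\begin{equation}\label{diff}
P_3-P_2=2H^3+\sum\frac{\overline{2b}\,(r-\overline{2b})}{2r}>0 .
\end{equation}
If $q(S)>0$, then $\G_1\ne0$, so a degree $0$ twist of $\G_2$ is a proper subsheaf of $\G_3$. Again $P_3>P_2$.

Suppose $P_3\le2$. Then $P_2=1$ and $P_3=2$. So $\G_2$ is stable of slope $\mu=1/(v+\chi)$, and $H^3\le\frac12$ if $q(S)=0$.

\medskip
\emph{Step 1. $p_g(S)=0$.}
Here $\chi=1$ and $q(S)=0$. The moving part $M_S$ of $|2K_S|$ satisfies $K_S\cdot M_S\ge2$. Indeed, otherwise parity and the Hodge index theorem give $v=1$ and $M_S\equiv K_S$. Then $h^1(M_S)>0$, so the torsion class $M_S-K_S$ defines an irregular \'etale cover with $v=\chi$, which is impossible.

Blow up $X$ so that the image of $a^*\G_2\to\OO(2K)$ is a line bundle $\OO(M)$. Then $N=M-\mu S$ is nef, and $2H\equiv N+\mu S+\Phi$ with $\Phi\ge0$. Also $HNS=K_SM_S\ge2$. As $a$ factors through the canonical model, $H-\epsilon S$ is nef for some $\epsilon>0$. Therefore $HN(N+\Phi)\ge\epsilon SN(N+\Phi)=2\epsilon HNS>0$. It follows that
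\[
2H^2N=HN(N+\Phi)+\mu HNS>2\mu,\qquad2H^3\ge H^2N+\mu v>\mu(1+v)=1 .
\]
This contradicts $H^3\le\frac12$.

\medskip
\emph{Step 2. $p_g(S)>0$: reduction to two cases.}
Now $|2K_S|$ is free, so $2H-\mu S$ is nef by Fact \ref{ell}(3). By Lemma \ref{slope}, the slopes of $\G_3$ are at least $\mu$. Thus $2\ge\mu(3v+\chi)$, that is, $v\le\chi$. This forces $q(S)=0$. From $(2H-\mu S)^3\ge0$ we get
\begin{equation}\label{vol}
\tfrac32\mu v\le H^3\le\tfrac12 ,
\end{equation}
so $2v\le1+p_g(S)$. By Noether's inequality, $(v,p_g)$ is $(1,1)$, $(1,2)$ or $(2,3)$.

In the last case, $\Sym^j\G_1\to\G_j$ is injective with cokernel of length $P_j$ for $j=2,3$. So over some point of $E$, a nonzero quadratic form maps to zero in the fiber of $\G_2$. Its products with the three linear forms map to zero in the fiber of $\G_3$. Hence $P_3\ge3$, a contradiction.

\medskip
\emph{Step 3. $(v,p_g)=(1,1)$.}
Here $H^3=\frac12$ by \eqref{vol}. By \eqref{diff} and \eqref{RR}, the basket of $X_0$ consists of three pairs $(1,2)$, and $P_6=16$.

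The subsheaf $\mathcal A=\G_1\otimes\G_2$ of $\G_3$ is stable of rank $3$ and degree $1$. The quotient $\ZZ=\G_3/\mathcal A$ has rank $2$ and degree $1$. As $\G_3$ is ample, $\ZZ$ is locally free and stable. The bundle $\mathcal W=\Sym^2\G_3/\Sym^2\mathcal A$ has degree $8$ and fits into
\[
0\to\mathcal A\otimes\ZZ\to\mathcal W\to\Sym^2\ZZ\to0 .
\]
Multiplication induces a generically surjective map $\mathcal W\to\G_6/\Sym^3\G_2$, whose target has degree $16-10=6$. Its kernel $\mathcal N$ therefore has degree $\ge2$. The general fiber of $\mathcal N$ is spanned by the two equations \eqref{cat}. So $\mathcal N$ has rank $2$ and injects into $\Sym^2\ZZ$. By Fact \ref{ell}(4), $\mathcal N=\mathcal L_1\oplus\mathcal L_2$, where $\deg\mathcal L_i=1$ and $\mathcal L_1\otimes\mathcal L_2^{-1}$ has order $2$.

The inclusions $\mathcal L_1\subset\mathcal W\subset\G_3\otimes\ZZ$ give a map $\mathcal L_1\otimes\ZZ^\vee\to\G_3$. Its composite with $\G_3\to\ZZ$ is a nonzero map between stable bundles of slope $\frac12$, hence an isomorphism. So $\G_3=\mathcal A\oplus\ZZ$ and $\mathcal W=(\mathcal A\otimes\ZZ)\oplus\Sym^2\ZZ$. The first summand of $\mathcal W$ is semistable of slope $\frac56$, so $\mathcal N\subset\Sym^2\ZZ$.

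Multiplication now sends each $\mathcal L_i$ into $\Sym^3\G_2$. These maps are nonzero, because a binary quadratic form factors and the canonical ring of $S$ is a domain. By Fact \ref{ell}(4), $[3]^*\Sym^3\G_2$ is a sum of copies of one line bundle, which has the same degree as $[3]^*\mathcal L_i$. Hence $[3]^*\mathcal L_1\cong[3]^*\mathcal L_2$. This is impossible, since $\mathcal L_1\otimes\mathcal L_2^{-1}$ has order $2$.

\medskip
\emph{Step 4. $(v,p_g)=(1,2)$.}
Here $\mu=\frac14$, and $H-\frac18S$ is nef. The relative bicanonical map has degree $2$, so it defines a birational involution of $X$ over $E$. One eigensheaf in $\G_5$ has rank $1$ and is spanned on $S$ by the coordinate $z$. Being a direct summand, it has positive degree. So $5K-S\equiv R$ for an effective $R$ whose restriction to $S$ is the divisor of $z$.

Let $R_0\equiv5H-S$ be the pull-back of the image of $R$ on $X_0$. Then $2H-\frac14R_0-\frac13S\equiv\frac34(H-\frac19S)$ is nef and big. By Lemmas \ref{slope} and \ref{12}, $\G_3$ has a nonzero subsheaf of slope $>\frac13$. But $\G_3$ is ample of rank $6$ and degree $2$. So $\G_3=\mathcal A\oplus\mathcal B$, with both summands stable of degree $1$, $\rk\mathcal A\ge4$ and $\rk\mathcal B\le2$.

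Choose $Q\in\Pic^0(E)$ and $0\ne x\in H^0(K+Q)$. This space is one-dimensional because $h^0(2K+2Q)=1$. The map $x:\G_2\to\G_3\otimes Q$ is injective and $\rk\G_2=4$, so its component in $\mathcal A\otimes Q$ is nonzero. By stability that component is an isomorphism. Lemma \ref{form} with $t=\frac15$ now gives $\frac25\le\frac14$, a contradiction.
\end{proof}

\begin{thm}\label{q}
Suppose $|mK|$ is composed of a pencil. Then $q(X)\le1$ if $m=2$, and $q(X)=0$ if $m\ge3$.
\end{thm}
\begin{proof}
By Lemma \ref{base}, the pencil is rational and $X$ maps onto no curve of genus $\ge2$. In particular, $V^0$ is infinite if $q(X)\ge2$.

\medskip
\emph{Step 1. $m=2$.}
Suppose $q(X)\ge2$. Then $V^0\supset Q+\Pic^0(B)$ with $\dim B>0$, and $k\ge3$ by Proposition \ref{P2}. By Lemma \ref{res}(3), $|2K+2Q|$ is composed of a rational pencil. It contains $|K+Q+P|+|K+Q-P|$ for all $P\in\Pic^0(B)$, contrary to Lemma \ref{fin}.

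\medskip
\emph{Step 2. $m\ge4$.}
If $q(X)>0$, then $|mK|\supset|2K+P|+|(m-2)K-P|\ne\emptyset$ for all $P\in\Pic^0(X)$. This contradicts Lemma \ref{fin}.

\medskip
\emph{Step 3. $m=3$.}
Suppose $q(X)>0$. Since $|3K|\supset|K+P|+|2K-P|$, Lemma \ref{fin} shows that $V^0$ is finite. So $q(X)=1$, and $k\ge2$ by Proposition \ref{P3}. Thus Lemma \ref{res}(3) applies.

Let $S$ be a general fiber of the Albanese map $a:X\to E$. The restriction $\alpha=a|_F$ is surjective. Its general fiber $\Gamma$ has $s\ge1$ components, each of genus $g\ge2$. The bundle $\E=\alpha_*(\OO(3K_F)\otimes\J_F)$ is ample of degree $1$, hence stable. Let $\rho$ be its rank.

We have $h^0(Z+P)=1$, and so $h^0(Z-F+P)=0$, for all $P$. Hence the ample part $\HH$ of $a_*\OO(Z)$ has degree $1$, and all slopes of $a_*\OO(Z-F)$ are negative. By Lemma \ref{res}(3) and Fact \ref{ell}(2), restriction to $F$ maps $\HH$ into $\E$. The kernel has degree $\ge0$ and lies in $a_*\OO(Z-F)$, so it is zero. Thus $\HH\cong\E$. In particular, the divisors $Z_P|_\Gamma$ span the general fiber of $\E$.

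We now compute $\rho$, using the relation
\[
L\equiv\lambda(K+F)+\nu Z,\qquad\lambda=\frac{2k-3}{k+3},\quad\nu=\frac3{k+3}\le\frac35 .
\]
Write $\J_F\cdot\OO_\Gamma=\OO(-T)$, and let $B$ be the base divisor of $|3K_\Gamma-T|$. The stable base locus of $K_F$ consists of rational curves, which $\alpha$ contracts. So Lemma \ref{res}(2), with $\Delta_1$ general and $\Delta_2=\nu Z_P$, gives $T\le\nu Z_P|_\Gamma$. Varying $P$, we get $T\le\nu(T+B)$.

On each component of $\Gamma$ we have $\deg T\le3\nu(2g-2)<2(2g-2)$. So $\deg(3K_\Gamma-T)\ge2g-1$ there, and $\deg B\le1$. Since $T\le\frac32B$, also $\deg T\le1$. Then $\deg(3K_\Gamma-T)\ge6g-7\ge2g$, whence $B=T=0$. Therefore $\rho=5s(g-1)$.

Finally we contradict the stability of $\E$. Choose rational numbers $0<t_1<1/(sg)$ and $0<t_2<1/\rho$. Fact \ref{ell}(3), applied to $\HH$, gives $\Delta_2\equiv Z-t_2S$ on $X$. The general fiber $F$ is not in its support. The bundle $\alpha_*\omega_F$ has rank $sg$ and degree $\ge\chi(\OO_F)\ge1$. So $K_F-t_1\Gamma$ is big, and $K_F-t_1\Gamma-\Delta_1$ is ample for some $\Delta_1$.

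Put $\Delta=\lambda\Delta_1+\nu\Delta_2|_F$. Adding to $\Delta_1$ a general $\QQ$-divisor in the ample class $K_F-\Delta_1$ does not change $\J(\Delta)$. Hence $\J_F\supset\J(\Delta)$ by Lemma \ref{res}(2). The divisor
\[
2K_F-\Delta-(\lambda t_1+\nu t_2)\Gamma\equiv\lambda(K_F-t_1\Gamma-\Delta_1)
\]
is ample. By Lemma \ref{slope}, the subsheaf $\alpha_*(\OO(3K_F)\otimes\J(\Delta))$ of $\E$ has slope $>\lambda t_1+\nu t_2$. It is nonzero, since $\OO(3K_F)\otimes\J(\Delta)$ has degree $>2g-2$ on each component of $\Gamma$. Stability gives, in the limit, $1/\rho\ge\lambda/(sg)+\nu/\rho$. Thus
\[
1-\nu\ge\frac{5(g-1)}g\,\lambda\ge\frac52\lambda ,
\]
that is, $k\le\frac{15}8$. This contradicts $k\ge2$.
\end{proof}

Theorems \ref{T1} and \ref{T2} follow from Lemma \ref{base} and Theorems \ref{pg3}, \ref{pg2} and \ref{q}. For Corollary \ref{C3} it remains to see that $P_m\ge2$ under its hypotheses. This is clear if $p_g(X)\ge2$. In the irregular cases it follows from Propositions \ref{P2} and \ref{P3}, together with Lemma \ref{fin} applied to the inclusions that open Steps 2 and 3 above.

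\section{Appendix on the sharpness of the bounds}

Each 3-fold below has terminal singularities and ample canonical divisor. A resolution gives a smooth example with the same invariants.

\begin{ex}[$m=3$, $p_g=1$]
The general hypersurface $X_{28}\subset\PP(1,3,4,5,14)$ of \cite{IF} has $K=\OO(1)$, so $p_g=1$ and $P_3=2$.
\end{ex}

\begin{ex}[$m=2$, $p_g=2$]
Let $\Sigma$ be the smooth K3 double plane
\[
w^2=x_1^5x_2+x_2^5x_3+x_3^5x_1 .
\]
Let $\sigma$ fix $w$ and act on $(x_1,x_2,x_3)$ by $(\zeta,\zeta^2,\zeta^4)$, where $\zeta=e^{2\pi i/7}$. This automorphism is symplectic, and its fixed points are the coordinate points $e_1,e_2,e_3$. Let $G=\mathbb Z/7$ act on $\Sigma\times\Sigma$ by $(\sigma,\sigma^{-1})$. With coordinates $y_i$ on the second factor and general $c_i$, consider the invariant divisor
\[
V=\{c_1x_1y_1+c_2x_2y_2+c_3x_3y_3=0\}\in|\OO(1,1)| .
\]

We check that $V$ is smooth. By Bertini's theorem and symmetry, it suffices to consider base points with $x=e_1$ and $y_1=0$. Local coordinates on $\Sigma$ at $e_1$ are $w,x_3$, and the differential of the equation is $c_1dy_1+c_3y_3dx_3$. It is nonzero if $y_3\ne0$. If $y_3=0$, then $y=e_2$, where $y_1$ is a local coordinate, so it is nonzero again.

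The group $G$ acts freely on $V$ outside the six points $(e_i,e_j)$, $i\ne j$. At these points the weights are nonzero and of the form $(b,-b,b')$. So $X=V/G$ is terminal and $K_X$ is ample, with $K_X^3=\frac{24}7$.

The 4-form of $\Sigma\times\Sigma$ and the equation of $V$ are invariant. By adjunction,
\[
H^0(X,jK_X)=H^0(\OO(j,j))^G\big/H^0(\OO(j-1,j-1))^G .
\]
The three $x_i$ have distinct characters, and so do the six monomials $x_ix_j$. The spaces of invariants therefore have dimensions $1,3,6$ for $j=0,1,2$. Hence $p_g(X)=2$ and $P_2(X)=3$. So $H^0(2K_X)=\Sym^2H^0(K_X)$, and $|2K_X|$ is composed of a pencil.
\end{ex}

\begin{ex}[$m=2$, $q=1$]
This is a family of Kunev surfaces (see \cite{Ca}) over an elliptic curve. Let $G=(\mathbb Z/3)^2$ act on $\PP^2$ through the Heisenberg group, preserving each cubic of the Hesse pencil. It acts freely, by translations, on the Fermat cubic $E'$ in the dual plane. So $W_0=(\PP^2\times E')/G$ is a $\PP^2$-bundle over $E'/G$.

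Let $B_0\subset W_0$ be the image of the incidence divisor. It is smooth and ample, has degree $1$ on the fibers, and satisfies $B_0^3=1$. Let $B_1,B_2\equiv-K_{W_0}$ be the images of $C_i\times E'$, for two general Hesse cubics $C_i$. The lines dual to the nine base points of the Hesse pencil meet $E'$ transversally. Together with Bertini's theorem, this shows that $B_0+B_1+B_2$ has simple normal crossings.

Pull everything back by an \'etale double cover $E\to E'/G$. We obtain $W=\PP(\mathcal V)\to E$ with fiber $S$, where $\mathcal V$ is ample of degree $2$, $B_0$ is the tautological class, and $B_1\equiv B_2\equiv3B_0-2S$. So $B_0+B_1$ and $B_0+B_2$ are divisible by $2$ in $\Pic(W)$. Let $\pi:X\to W$ be the normalized fiber product of two double covers with these branch divisors.

The only singularities of $X$ are points $\frac12(1,1,1)$ over $B_0\cap B_1\cap B_2$. We have $2K_X=\pi^*N$, where $N=2K_W+B_0+B_1+B_2\equiv B_0$ is ample. The three nontrivial summands of $\pi_*\OO_X$ have degrees $-2,-2,-3$ on $S$. Hence $q(X)=q(W)=1$ and $P_2(X)=h^0(W,N)=\deg\mathcal V=2$. Thus $|2K_X|$ is a pencil.
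\end{ex}

\begin{thebibliography}{CCCJ}
\bibitem[A]{A} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. \textbf{7} (1957), 414--452.
\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, Compact complex surfaces, 2nd ed., Springer, 2004.
\bibitem[Ca]{Ca} F. Catanese, \emph{Surfaces with $K^2=p_g=1$ and their period mapping}, Lecture Notes in Math. \textbf{732} (1979), 1--29.
\bibitem[C]{C} M. Chen, \emph{On canonically derived families of surfaces of general type over curves}, arXiv preprint, March 2000.
\bibitem[CCCJ]{CCCJ} J.-J. Chen, J. A. Chen, M. Chen, Z. Jiang, \emph{On quint-canonical birationality of irregular threefolds}, Proc. London Math. Soc. \textbf{122} (2021), 234--258.
\bibitem[CCJ]{CCJ} J. A. Chen, M. Chen, Z. Jiang, \emph{On 6-canonical map of irregular threefolds of general type}, Math. Res. Lett. \textbf{20} (2013).
\bibitem[CH1]{CH1} J. A. Chen, C. D. Hacon, \emph{Pluricanonical maps of varieties of maximal Albanese dimension}, Math. Ann. \textbf{320} (2001), 367--380.
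\bibitem[CH2]{CH2} J. A. Chen, C. D. Hacon, \emph{Pluricanonical systems on irregular 3-folds of general type}, Math. Z. \textbf{255} (2007).
\bibitem[CJY]{CJY} M. Chen, C. Jiang, J. Yan, \emph{On the bicanonical map of algebraic threefolds of general type}, arXiv:2305.19960.
\bibitem[Ci]{Ci} C. Ciliberto, \emph{The bicanonical map for surfaces of general type}, Proc. Sympos. Pure Math. \textbf{62} (1997), 57--83.
\bibitem[F]{F} O. Fujino, \emph{Notes on the weak positivity theorems}, Adv. Stud. Pure Math. \textbf{74} (2017), 73--118.
\bibitem[H]{H} E. Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$}, I, Ann. of Math. \textbf{104} (1976), 357--387; II, Invent. Math. \textbf{37} (1976), 121--155.
\bibitem[IF]{IF} A. R. Iano-Fletcher, \emph{Working with weighted complete intersections}, London Math. Soc. Lecture Note Ser. \textbf{281} (2000), 101--173.
\bibitem[J]{J} Z. Jiang, \emph{On Severi type inequalities}, Math. Ann. \textbf{379} (2021), 133--158.
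\bibitem[JLT]{JLT} Z. Jiang, M. Lahoz, S. Tirabassi, \emph{On the Iitaka fibration of varieties of maximal Albanese dimension}, arXiv:1111.6279.
\bibitem[JS]{JS} Z. Jiang, H. Sun, \emph{Cohomological support loci of varieties of Albanese fiber dimension one}, Trans. Amer. Math. Soc. \textbf{367} (2015), 103--119.
\bibitem[Ka]{Ka} Y. Kawamata, \emph{On the extension problem of pluricanonical forms}, Contemp. Math. \textbf{241} (1999), 193--207.
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves}, I, Ann. of Math. \textbf{123} (1986), 11--42.
\bibitem[L]{L} R. Lazarsfeld, Positivity in algebraic geometry II, Springer, 2004.
\bibitem[PPS]{PPS} G. Pareschi, M. Popa, C. Schnell, \emph{Hodge modules on complex tori and generic vanishing for compact K\"ahler manifolds}, Geom. Topol. \textbf{21} (2017), 2419--2460.
\bibitem[R]{R} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46} (1987), 345--414.
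\bibitem[X]{X} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987), 449--466.
\bibitem[Y]{Y} Z. Yu, \emph{Fourteenth-canonical birationality of threefolds with positive geometric genus}, arXiv:2611.12717.
\bibitem[Z]{Z} T. Zhang, \emph{On generic finiteness of pluricanonical maps of threefolds of general type}, arXiv:2607.02066.
\end{thebibliography}
\end{document}
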